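\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{paralist}
\usepackage{hyperref}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\newcommand{\eps}{\varepsilon}
\newcommand{\low}{\mathrm{low}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\skel}{skel}
\DeclareMathOperator{\pert}{pert}
\DeclareMathOperator{\flex}{flex}
\DeclareMathOperator{\base}{base}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\flow}{flow}

\title{Orthogonal Graph Drawing within a Constant Factor of the Fewest Bends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{headings}
\maketitle

\begin{abstract}
  We study orthogonal drawings of \emph{4-planar graphs} (planar graphs
  whose degrees are at most~4) with few bends, where the planar
  embedding may be chosen freely.  It is NP-hard to decide whether the
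  minimum number $\opt(G)$ of bends is~0~\cite{gt}.  This excludes every
  approximation factor for the general problem.

  We show that this obstacle is due only to vertices of degree at
  most~2.  If $G$ has $n$ vertices, $d$ of which have degree at most~2,
  we compute a drawing with at most $4\opt(G)+2d$ bends.  The running
  time is $O(n\cdot T_{\flow}(n))$, where $T_{\flow}(n)$ is the time for
  a minimum-cost flow computation in a planar network.  In particular,
  bend minimization over all embeddings has a 4-approximation for graphs
  of minimum degree~3.  We prove that the exact problem is NP-hard for
  these graphs, which answers a question of Di~Giacomo et
  al.~\cite{ddlmo}.  Unless $\mathrm{P}=\mathrm{NP}$, the additive term
  cannot be lowered to $O(d^{1-\eps})$.  The algorithm also yields a
  4-approximation for the minimum number of segments in an orthogonal
  drawing of an arbitrary 4-planar graph.
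\end{abstract}

\section{Introduction}
\label{sec:introduction}

The number of bends is the most studied quality measure for orthogonal
drawings.  We consider the problem {\sc MinBends}, which asks for a planar
orthogonal drawing of a 4-planar graph $G$ with the smallest total number
of bends.  No embedding is prescribed.  We denote the optimum by
$\opt(G)$.

For a fixed embedding, Tamassia~\cite{t} reduces the problem to a
minimum-cost flow.  Garg and Tamassia~\cite{gt} show that, without a fixed
embedding, it is NP-hard to decide whether $\opt(G)=0$, and even to
approximate $\opt(G)$ with an error of $O(n^{1-\eps})$.  Later algorithmic
work has concentrated on exact solutions in special cases.  Di~Battista et
al.~\cite{blv} solve {\sc MinBends} in polynomial time for series-parallel
graphs and for graphs of maximum degree~3; for the latter, linear time is
now known~\cite{dlop}.  Didimo and Liotta~\cite{dl} give an FPT-algorithm
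for biconnected graphs, where the parameter is the number of degree-4
vertices.  With respect to treewidth, the problem is in XP~\cite{dlm} and
W[1]-hard~\cite{jkklms}.  Di~Giacomo et al.~\cite{ddlmo} s  how that it is FPT
with respect to the number of bends plus the number of vertices of degree
at most~2.  They ask for its complexity with respect to the second
parameter alone and conjecture that it is at least W[1]-hard.

Another line of work changes the objective.  If the first bend of every
edge is free, one can test bounds on the number of bends per
edge~\cite{bkrw} and minimize convex bend costs~\cite{brw} over all
embeddings in polynomial time.  Bl\"asius,Lehmann, and Rutter~\cite{blr} allow \emph{inflexible} edges, which must not
bend.  Their running time is exponential in the number of inflexible edges
at degree-4 vertices.  In {\sc MinBends}, no first bend is free, so these
results do not apply.

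For general 4-planar graphs, one can construct a drawing with $O(n)$
bends~\cite{bk}, or pick an embedding and run Tamassia's algorithm.  Neither
comes close to the optimum, even for cubic graphs.  A ladder whose ends are
closed by gadgets of constant size can be drawn with $O(1)$ bends.  It also
has an embedding with linearly many disjoint nested 4-cycles, each of which
needs two bends.  We are not aware of an earlier constant-factor
approximation for a class of graphs on which {\sc MinBends} is NP-hard.

\paragraph{Contribution \& Outline.}

We show that {\sc MinBends} can be approximated within a factor of~4 on all
4-planar graphs of minimum degree~3.  More generally, we compute a drawing
with at most $4\opt(G)+2d$ bends, where $d$ is the number of vertices of
degree at most~2.  The number of degree-4 vertices, the treewidth, and the
connectivity are unrestricted.

After the preliminaries in Section~\ref{sec:preliminaries}, we show in
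Section~\ref{sec:hardness} that {\sc MinBends} is NP-hard already for
$d=0$.  This confirms the conjecture of Di~Giacomo et al.\ in a strong form.
We also observe that the dependence of our guarantee on $d$ is essentially
the best possible.

Section~\ref{sec:components} contains the core of the algorithm.  As
in~\cite{bkrw,brw,blr}, we traverse the SPQR-tree and represent subgraphs by
thick edges in Tamassia's flow network.  The cost of a subgraph depends on
how strongly it is wound up, that is, on its spirality~\cite{blv}.  The
known difficulty is that this dependence is not convex: a subgraph may be
cheap when wound to the left or to the right, but expensive when straight.
The algorithm in~\cite{blr} branches on such gaps.  We instead pretend that
unwinding is free.  Every subgraph then behaves like a single edge with a
certain number of free bends, and we obtain a lower bound on $\opt(G)$ that
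can be computed efficiently.  In an actual drawing, unwinding costs up to two
bends per unit, and it may be necessary on linearly many nested levels.  The
main point is that these costs telescope over the whole tree.

In Section~\ref{sec:algorithm}, we deal with cutvertices and obtain our main
result (Theorem~\ref{thm:main}).  We also derive a 4-approximation for the
number of segments, with no assumption on the minimum degree.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Connectivity \& SPQR-Trees}

A \emph{block} of a graph is a maximal biconnected subgraph or a bridge.  It
is \emph{nontrivial} if it is not a bridge.  The \emph{BC-tree} of a
connected graph has a node for every block and every cutvertex, and it joins
each block to the cutvertices it contains.  The \emph{2-core} of a graph is
obtained by repeatedly deleting vertices of degree at most~1.

An \emph{$st$-graph} is a graph $K$ with two \emph{poles} $s$ and $t$ such
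that $K+st$ is planar and biconnected.  A single edge is an $st$-graph.  We
only consider embeddings of $K$ with both poles on the outer face.  The poles
split the boundary of this face into two paths from $s$ to $t$, the
\emph{sides} of $K$.  The sides may share edges.

The \emph{SPQR-tree}~\cite{dt} of an $st$-graph is a rooted tree of linear
size, which can be computed in linear time~\cite{gm}.  Each node $\mu$
represents an $st$-graph $\pert(\mu)$, and the root represents the whole
graph.  For a leaf, or \emph{Q-node}, $\pert(\mu)$ is a single edge.  Every
other node has a \emph{skeleton} with one edge for each child, and
$\pert(\mu)$ results from replacing these edges by the graphs of the
children.  The skeleton of an \emph{S-node} is a path between the poles.
That of a \emph{P-node} consists of at least two parallel edges.  That of an
\emph{R-node} becomes triconnected when an edge between the poles is added.
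No two S-nodes and no two P-nodes are adjacent.  The embeddings of
$\pert(\mu)$ are exactly the combinations of an embedding of the skeleton
with embeddings of the graphs of the children.

\subsection{Orthogonal Representations}
\label{sec:representations}

We use rotations as in~\cite{brw,blr}.  Consider an orthogonal drawing of a
connected graph.  An angle $\alpha$ at a vertex has \emph{rotation}
$2-\alpha/90^\circ$.  The rotation of an edge in an incident face is the
number of its bends that have a $90^\circ$ angle in this face minus the
number of those that have a $270^\circ$ angle.  A vertex or an edge that
occurs several times on a face has one rotation for each occurrence.  These
integers satisfy the following conditions.
\begin{compactenum}[(1)]
\item The rotations in each inner face add up to $4$, and those in the outer
  face add up to $-4$.
\item The two rotations of each edge add up to $0$.
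\item The angles at each vertex are positive multiples of $90^\circ$ that add
  up to $360^\circ$.
\end{compactenum}
An embedding together with rotations satisfying (1)--(3) is an
\emph{(orthogonal) representation}.  In a representation, an edge with
rotations $\pm r$ has $|r|$ bends.  Every representation is realized by a
drawing with exactly these bends, which can be computed in linear
time~\cite{t}.  Mirroring a representation preserves all rotations.

We allow some degree-2 vertices of the input to be marked as \emph{flat}.  A
flat vertex must have two angles of $180^\circ$.  Subdividing edges by flat
vertices does not change the minimum number of bends.  A degree-2 vertex that
is not flat is \emph{free}.  We write $\opt(G,e)$ for the minimum number of
bends among representations with the edge $e$ on the outer face.

By $T_{\flow}(n)$ we denote the time needed to compute a minimum-cost flow in
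a planar network of size $n$ with polynomially bounded integer data.  We
assume that $T_{\flow}(n)/n$ is non-decreasing.  The randomized algorithm of
Chen et al.~\cite{cklpps} gives $T_{\flow}(n)=n^{1+o(1)}$.

\paragraph{The Winding of $st$-Graphs.}

Let $K$ be an $st$-graph whose poles have degrees $\sigma,\tau\in\{1,2\}$.  In
a representation of $K$, we always require that a pole of degree~2 has a
$90^\circ$ angle in its inner face.  Flatness is not required of the poles.
The poles thus have rotations $\sigma-3$ and $\tau-3$ in the outer face.  The
rotation of a side is the sum of the rotations of its edges and its inner
vertices in the outer face.  By~(1), the rotations $r_1$ and $r_2$ of the two
sides satisfy
\begin{equation}
  \label{eq:sides}
  r_1+r_2=2-\sigma-\tau .
\end{equation}
We call $\omega=\max\{-r_1,-r_2\}$ the \emph{winding} of the representation.
(In~\cite{blr} this is the number of bends of the $st$-graph.  We reserve that
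term for the total number of bends on its edges.)  The winding determines
$r_1$ and $r_2$ up to exchange, and it is at least
$\omega_\low(K)=\lceil(\sigma+\tau)/2\rceil-1\ge0$.  The winding of a single
edge is its number of bends.

\begin{lemma}
  \label{lem:twist}
  Let $K$ be an $st$-graph whose poles have degree at most~2.  A
  representation of $K$ with winding $\omega$ can be turned into one with any
  given winding $\omega'\ge\omega_\low(K)$ by adding at most
  $2|\omega'-\omega|$ bends.
\end{lemma}
\begin{proof}
  Let the first side have rotation $-\omega$, and let
  $\delta=\omega'-\omega$.  Consider the edges at which the sides leave $s$.
  Subtract $\delta$ from the rotation of this edge on the first side, and add
  $\delta$ to the rotation of this edge on the second side.  If $s$ has
  degree~1, these are the two rotations of one edge.  Otherwise, the two edges
  bound a common inner face, in which we change their rotations by $+\delta$
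  and $-\delta$, respectively.  Conditions (1)--(3) are preserved, and at most
  two edges gain at most $|\delta|$ bends each.  The sides now have rotations
  $-\omega'$ and $\omega'+2-\sigma-\tau$.  The second value is at least
  $-\omega'$ because $\omega'\ge\omega_\low(K)$.
\end{proof}

\section{Graphs of Minimum Degree 3}
\label{sec:hardness}

We first show that excluding vertices of low degree does not make the exact
problem easy.  To this end, we simulate a degree-2 vertex by a subgraph that
needs two bends.

The \emph{corner gadget} consists of the cycle $s,w_1,w_2,t,w_3,w_4$, called
its \emph{rim}, and a center adjacent to $w_1,\dots,w_4$.  It is a subdivision
of a wheel, so its faces are the same in every embedding.  They are the rim,
two quadrilaterals, and two triangles containing the edges $w_1w_2$ and
$w_3w_4$, respectively.  The gadget can be drawn as a square with $s$ and $t$
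in opposite corners and one bend in each of the other two corners.

\begin{lemma}
  \label{lem:gadget}
  Every drawing of the corner gadget has at least two bends.  If it has
  exactly two, then the rim is the outer boundary and forms a rectangle with
  $s$ and $t$ in opposite corners.
\end{lemma}
\begin{proof}
  The outer boundary is a rectilinear polygon, so it has at least four convex
  corners.  Each of them is a bend or a vertex of degree~2, and $s$ and $t$ are
  the only such vertices.  Hence there are at least two bends.  If there are
  exactly two, then the polygon has exactly four convex corners, namely $s$,
  $t$, and both bends, and so it is a rectangle.  The only face containing $s$
  and $t$ is the rim.  Each of the two triangles needs a bend, so the bends lie
  on $w_1w_2$ and $w_3w_4$.  They therefore alternate with $s$ and $t$ along
  the rim.
\end{proof}

\begin{theorem}
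  \label{thm:hardness}
  {\sc MinBends} is NP-hard for 4-planar graphs of minimum degree~3.
\end{theorem}
\begin{proof}
  It is NP-hard to decide whether a 4-planar graph $G$ has a drawing without
  bends~\cite{gt}.  A vertex of degree at most~1 can always be added to a
  drawing without a bend, so we may assume that $G$ has minimum degree~2.
  Replace each of the $N$ vertices of degree~2 by a corner gadget, attaching
  one of its edges to $s$ and the other to $t$.  The resulting graph $G'$ is
  planar, and all its degrees are 3 or~4.  We claim that $\opt(G')\le 2N$ if
  and only if $\opt(G)=0$.

  Consider a gadget drawn as a rectangle, say with $s$ in the lower left and
  $t$ in the upper right corner.  The edge entering $s$ from outside arrives
  heading right or up, and the edge leaving $t$ starts heading right or up.
  All four combinations are possible.  The path $s,w_1,w_2,t$ also heads only
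  right and up.  Thus the total turn from the entering to the leaving edge is
  at most one right angle, and it can be a left turn, a right turn, or no turn.
  These are exactly the possibilities at a vertex of degree~2.

  Given a representation of $G$ without bends, we can therefore substitute
  gadgets with two bends each and preserve the rotation sum of every face.
  Conversely, consider a drawing of $G'$ with at most $2N$ bends.  By
  Lemma~\ref{lem:gadget}, every gadget is a rectangle as above and no other
  edge is bent.  Keep only the path $s,w_1,w_2,t$ of each gadget, and contract
  it to a vertex that receives its total turn.  This gives a representation of
  $G$ without bends.
\end{proof}

If vertices of low degree are present, an additive error that is almost linear
in their number cannot be avoided.  This is the amplification argument
of~\cite{gt}.

\begin{proposition}
  \label{prop:additive}
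  Let $c,\eps>0$.  Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time
  algorithm draws every 4-planar graph $G$ with at most
  $c\cdot(\opt(G)+d^{1-\eps})$ bends, where $d$ is the number of vertices of
  degree at most~2.
\end{proposition}
\begin{proof}
  We may assume $\eps<1$.  Run the algorithm on $N$ disjoint copies of an
  $n$-vertex graph $G$, where $N$ is polynomial in $n$ and satisfies
  $c(Nn)^{1-\eps}<N$.  The result has fewer than $N$ bends if and only if
  $\opt(G)=0$.
\end{proof}

\section{Subgraphs as Flexible Edges}
\label{sec:components}

Throughout this section, $G$ is a biconnected 4-planar graph with at least three
vertices, and $e_0$ is an edge that is to lie on the outer face.  We subdivide
every edge of $G$ by two flat vertices and keep the name $G$ for the result.
Deleting the middle one of the three edges that replace $e_0$ gives an
$st$-graph $G^*$ whose poles have degree~1.

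We decompose $G^*$ into subgraphs that interact with the rest of the graph only
through their winding.  We then assign to each of them two numbers, a base cost
and a flexibility.  Finally, we show that these numbers bound its number of
bends from below and, up to a factor of~4, from above.

\subsection{Components and Their Skeletons}
\label{sec:decomposition}

Let $\mu$ be a P-node or an R-node in the SPQR-tree of $G^*$, and let $v$ be one
of its poles.  At least two edges at $v$ belong to $\pert(\mu)$.  If exactly one
edge at $v$ does not, we call that edge a \emph{stub} of $\mu$.  Its other
endpoint is a subdivision vertex, which plays the role of an alias vertex
in~\cite{blv}.

A stub is represented by a Q-node that is a sibling of $\mu$ below an S-node.
To see this, note that the root is an S-node, so $\mu$ has a parent $\nu$.  At
each pole of a child of a P-node or an R-node, at least two edges of $G$ lie
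outside the graph of that child.  Hence $\nu$ is an S-node.  For the same
reason, $v$ is not a pole of $\nu$, unless $\nu$ is the root, whose poles have
degree~1 in $G^*$ and thus differ from $v$.  So $\mu$ shares $v$ with a sibling
that has a single edge at $v$.  This sibling is a Q-node, and it is a stub of no
other node.

We move every stub from the skeleton of $\nu$ to the skeleton of $\mu$, so that
its other endpoint becomes a pole.  The $st$-graphs represented by the nodes of
the resulting tree are the \emph{components} of $G^*$.  For a component $K$ that
is not a single edge, we denote its skeleton by $\skel(K)$ and the child that
belongs to an edge $e$ of the skeleton by $K_e$.  A component that stems from a
P-node with three children is a \emph{triple}.  By the degree bound, no P-node
has more children.  A triple has two stubs, and its three parallel children have
degree~1 at both poles.

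\begin{lemma}
  \label{lem:components}
  Let $K$ be a component.
  \begin{compactenum}[(a)]
  \item Each pole of $K$ has degree~1 in $K$, or it has degree~2 in $K$ and
    degree~4 in $G$.
  \item Unless $K$ is a single edge or a triple, the embedding of $\skel(K)$ is
    unique up to mirroring.
  \end{compactenum}
\end{lemma}
\begin{proof}
  Part~(a) is clear for single edges, for the root, and for poles at the ends of
  stubs.  In all remaining cases, at least two edges at the pole lie outside
  $K$, which implies the claim.  For~(b), add an edge between the poles of
  $\skel(K)$.  The result is a cycle, a subdivision of three parallel edges, or
  a subdivision of a triconnected graph.
\end{proof}

We treat the edges of a skeleton as thick edges~\cite{blr}.  Let $\sigma_e$ and
$\tau_e$ be the degrees of the poles of $K_e$ in $K_e$.  A \emph{representation
of $\skel(K)$} is defined like one of an $st$-graph, with two changes.  First,
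the two rotations of an edge $e$ add up to $2-\sigma_e-\tau_e$.  Second, if
$K_e$ has two edges at a vertex $v$, then they enclose a hidden $90^\circ$ angle,
which counts towards the sum of $360^\circ$ at $v$.  Flat vertices other than
the poles stay flat, and all angles at the poles that are not in the outer face
are $90^\circ$.  Equation~\eqref{eq:sides} still holds, and the winding is
defined as before.  The winding $\omega_e$ of an edge $e$ is the larger of its
two negated rotations.  Note that $\omega_e\ge\omega_\low(K_e)\ge0$.

\begin{lemma}
  \label{lem:substitution}
  Let $K$ be a component that is not a single edge.
  \begin{compactenum}[(a)]
  \item A representation of $K$ induces representations of its children and a
    representation of $\skel(K)$.  The latter has the same winding as $K$, and
    $\omega_e$ is the winding of $K_e$ for every edge $e$.
  \item Given a representation of $\skel(K)$, substitute for every edge $e$ any
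    representation of $K_e$ with winding $\omega_e$, mirrored if necessary.  The
    result is a representation of $K$ with the same winding as that of
    $\skel(K)$.
  \end{compactenum}
\end{lemma}
\begin{proof}
  (a)~Each child $K_e$ has its poles, and the rest of $K$, in its outer face.
  Suppose that $K_e$ has two edges at its pole $v$.  By
  Lemma~\ref{lem:components}(a), either $v$ has degree~4 in $K$, or it is a pole
  of $K$ and these are its only edges in $K$.  In both cases, they enclose a
  $90^\circ$ angle.  So we obtain a representation of $K_e$ as an $st$-graph.
  Give $e$ the rotations of the two sides of $K_e$.  By~\eqref{eq:sides} they
  have the required sum, and the rotation sums of the faces of $\skel(K)$ and of
  the sides of $K$ do not change.

  (b)~The sides of $K_e$ have the same two rotations as $e$, possibly in the
  opposite order.  Mirroring exchanges them.  The substitution then changes no
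  angle and no rotation sum of a face or a side.
\end{proof}

The following inequality is the reason why the cost of unwinding can be
amortized.  Di~Giacomo et al.~\cite{ddlmo} use the same geometric fact to bound
spiralities by the total number of bends and degree-2 vertices.

\begin{lemma}
  \label{lem:subadditive}
  Let $d_0$ be the number of vertices of $\skel(K)$, other than its poles, that
  are free in $G$.  Every representation of $\skel(K)$ with winding $\omega$
  satisfies
  \[
    \omega\le d_0+\sum_{e}\omega_e .
  \]
\end{lemma}
\begin{proof}
  Consider a side with rotation $-\omega$.  An edge $e$ on it has rotation at
  least $-\omega_e$.  An inner vertex on it has negative rotation only if its
  angle is at least $270^\circ$.  In that case the vertex is free in $G$ and its
  rotation is $-1$.  The edges that are not on this side have $\omega_e\ge0$.
\end{proof}

\subsection{A Lower Bound}
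\label{sec:lower}

We define integers $\base(K)\ge0$ and $\flex(K)\ge\omega_\low(K)$ for all
components bottom-up.  They determine the function
\[
  \cost_K(\omega)=\base(K)+\max\{0,\ \omega-\flex(K)\}.
\]
Thus $K$ is treated like an edge that has a fixed price, may bend $\flex(K)$
times for free, and pays~1 for each further bend.

For a single edge, $\base(K)=\flex(K)=0$.  For any other component, the
\emph{cost} of a representation of $\skel(K)$ is $\sum_e\cost_{K_e}(\omega_e)$.
We let $\base(K)$ be the minimum cost of such a representation.  We let
$\flex(K)$ be the \emph{largest} winding among the representations of minimum
cost.  A representation of $\skel(K)$ with cost $\base(K)$ and winding $\flex(K)$
is a \emph{reference representation}.

Triples need one additional step.  Before we process a triple $K$, we name its
parallel children $K_1,K_2,K_3$ such that $K_3$ has the largest flexibility.  We
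\emph{split} $K$ by making the \emph{pair} $K_1\cup K_2$ a child of $K$, in place
of $K_1$ and $K_2$.  The skeleton of the pair consists of two parallel edges.  We
process the pair first and then $K$ with its new skeleton.  The pair satisfies
Lemma~\ref{lem:components}(a), and both new skeletons have only one embedding up
to mirroring.  Lemmas~\ref{lem:substitution}(b) and~\ref{lem:subadditive} hold
for them with the same proofs.  From now on, $\skel(K)$ denotes the skeleton
after splitting.

\begin{lemma}
  \label{lem:flow}
  Let $K$ be a pair or a component that is not a single edge.  The values
  $\base(K)$ and $\flex(K)$ are well defined.  Every representation of $\skel(K)$
  with winding $\omega$ has cost at least $\cost_K(\omega)$.  A reference
  representation can be computed with two minimum-cost flow computations in planar
  networks of size $O(|\skel(K)|)$.
\end{lemma}
\begin{proof}
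  Mirroring changes neither cost nor winding, so we may fix the embedding of
  $\skel(K)$.  Choose one of the two sides.  Let $g(\rho)$ be the minimum cost of a
  representation in which this side has rotation $-\rho$.

  As in Tamassia's network, regard each rotation as the flow on an arc from a
  vertex or an edge to a face.  The angles at the poles are constants and need no
  arcs.  Split the node of the outer face into one node for each side, with demands
  $-\rho$ and $\rho+2-\sigma-\tau$.  The conditions on a representation prescribe
  the net flow at all other nodes, and they give integer bounds for the arcs
  leaving vertices.  If one of the arcs leaving an edge $e$ carries the flow $r$,
  then $e$ costs
  \[
    \base(K_e)+\max\{0,\ -r-\flex(K_e),\ r+\sigma_e+\tau_e-2-\flex(K_e)\}.
  \]
  This function is convex, and it has integer slopes and breakpoints because
  $\flex(K_e)\ge\omega_\low(K_e)$.  The demands balance by Euler's formula, and
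  edges can pass any amount of flow between their two faces.  Hence the network is
  feasible for every $\rho$.  By the integrality of minimum-cost flows, $g(\rho)$ is
  its optimal value, and so $g$ is a convex function from $\mathbb Z$ to
  $\mathbb N_0$.

  By Lemma~\ref{lem:subadditive}, the winding of a representation exceeds its cost
  by at most $d_0+\sum_e\flex(K_e)$.  Thus $g(\rho)\to\infty$ for
  $|\rho|\to\infty$, and $g$ has a largest minimizer $\rho_0$.  We have
  $g(\rho_0)=\base(K)$, and $\flex(K)$ is the larger of the values $\rho_0$ for the
  two sides.  Since $g$ is convex and integer-valued,
  \[
    g(\rho)\ge\base(K)+\rho-\rho_0\ge\base(K)+\rho-\flex(K)
    \qquad\text{for all }\rho\ge\rho_0 .
  \]
  Applied to a side with rotation $-\omega$, this proves the bound for
  $\omega>\flex(K)$.  For smaller $\omega$, the bound is the definition of
  $\base(K)$.

  Finally, $\rho_0$ is the unique minimizer of $2g(\rho)-\rho$.  To compute it, we
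  double all costs and let $\rho$ be the flow on an additional arc, of cost $-1$ per
  unit, between the two nodes of the outer face.  This arc can be drawn around a
  pole, so the network stays planar.  We do this once for each side.
\end{proof}

\begin{lemma}
  \label{lem:lower}
  Every representation of a component $K$ with winding $\omega$ has at least
  $\cost_K(\omega)$ bends.
\end{lemma}
\begin{proof}
  We use induction on the tree before splitting.  The claim is clear for a single
  edge.  Otherwise, Lemma~\ref{lem:substitution}(a) gives a representation of the
  unsplit skeleton with winding $\omega$.  By induction, its cost is at most the
  number of bends.  If $K$ is not a triple, Lemma~\ref{lem:flow} concludes the
  proof.

  Let $K$ be a triple.  Each of the two faces between its three parallel skeleton
  edges has two $90^\circ$ angles.  From left to right, the rotations of these edges
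  in their left faces are thus $r-2$, $r$, and $r+2$ for some $r$.  Their windings
  are the absolute values of these numbers.  So one of the two outer edges has at
  least the winding of the middle edge.

  If $K_3$ is in the middle, exchange it with the child at this outer edge and keep
  all rotations.  This is possible because all three children have degree~1 at both
  poles.  The cost does not increase, since for $x\le x'$ and $a\le a'$ we have
  \[
    \max\{0,x-a\}+\max\{0,x'-a'\}\le\max\{0,x-a'\}+\max\{0,x'-a\}.
  \]
  Now $K_1$ and $K_2$ are neighbors, and their two edges form a representation of the
  skeleton of the pair.  Replace them by one edge for the pair that has the rotations
  of their two sides.  By Lemma~\ref{lem:flow} for the pair, the cost again does not
  increase.  We have obtained a representation of the split skeleton with winding
  $\omega$, and Lemma~\ref{lem:flow} for $K$ gives the claim.
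\end{proof}

\subsection{Paying for Unwinding}
\label{sec:upper}

We now turn the lower bound into a drawing.  Let $d(K)$ be the number of vertices of
$K$, other than its poles, that are free in $G$.  The term $-2\omega$ in the next
lemma is a credit.  Each unit of winding saves the two bends that are needed if it is
undone later, at any level of the tree.

\begin{lemma}
  \label{lem:upper}
  Let $K$ be a component or a pair, and let $\omega\ge\omega_\low(K)$.  Then $K$ has a
  representation with winding $\omega$ and at most
  \[
    4\cost_K(\omega)+2d(K)-2\omega
  \]
  bends.  Given all reference representations, it can be constructed in linear time.
\end{lemma}
\begin{proof}
  We use induction on the tree after splitting.  A single edge needs $\omega$ bends,
  and the bound is $2\omega$.

  Otherwise, take the reference representation of $\skel(K)$.  By induction, each child
  $K_e$ has a representation with winding $\omega_e$ that satisfies the bound.  By
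  Lemma~\ref{lem:substitution}(b), substituting these gives a representation of $K$
  with winding $\flex(K)$.  We have $d(K)=d_0+\sum_e d(K_e)$, and
  Lemma~\ref{lem:subadditive} gives $\sum_e\omega_e\ge\flex(K)-d_0$.  The number of
  bends is therefore at most
  \begin{align*}
    \sum_e\bigl(4\cost_{K_e}(\omega_e)+2d(K_e)-2\omega_e\bigr)
    &= 4\base(K)+2\bigl(d(K)-d_0\bigr)-2\sum_e\omega_e\\
    &\le 4\base(K)+2d(K)-2\flex(K).
  \end{align*}
  Now use Lemma~\ref{lem:twist} to change the winding to $\omega$.  If
  $\omega\le\flex(K)$, this adds at most $2(\flex(K)-\omega)$ bends, and the total is at
  most
  \[
    4\base(K)+2d(K)-2\omega .
  \]
  If $\omega>\flex(K)$, it adds at most $2(\omega-\flex(K))$ bends, and the total is at
  most
  \[
    4\base(K)+4\bigl(\omega-\flex(K)\bigr)+2d(K)-2\omega .
  \]
  In both cases, this is the claimed bound.

  Each node of the tree is needed for only one winding, which is given by the reference
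  representation of its parent.  Whether it has to be mirrored can be determined
  top-down, and Lemma~\ref{lem:twist} changes the rotations of at most two edges per
  node.  So the construction takes linear time.
\end{proof}

\section{An Approximation Algorithm for General Graphs}
\label{sec:algorithm}

\subsection{Biconnected Graphs}

\begin{theorem}
  \label{thm:biconnected}
  Let $G$ be a biconnected 4-planar graph with $n\ge3$ vertices, $d$ of which are free,
  and let $e_0$ be an edge of $G$.  A representation of $G$ with $e_0$ on the outer face
  and at most $4\opt(G,e_0)+2d-8$ bends can be computed in $O(T_{\flow}(n))$ time.
\end{theorem}
\begin{proof}
  Construct $G^*$ as in Section~\ref{sec:components}.  Take an optimal representation of
  $G$ with $e_0$ on the outer face, and subdivide it so that the middle part of $e_0$ has
  no bends.  Deleting this part leaves a representation of $G^*$ whose sides have
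  rotations $-4$ and $4$, so its winding is~4.  Lemma~\ref{lem:lower} gives
  $\cost_{G^*}(4)\le\opt(G,e_0)$.

  By Lemma~\ref{lem:upper}, we can construct a representation of $G^*$ with winding~4 and
  at most $4\cost_{G^*}(4)+2d-8$ bends.  Join its poles by an edge without bends such that
  both poles are flat and the side with rotation~4 bounds an inner face.  This is a
  representation of the subdivided graph with $e_0$ on the outer face.  Removing the
  subdivision vertices creates no bends.

  The skeletons have total size $O(n)$, and each requires two flow computations.  All
  numbers are polynomially bounded.  Indeed, $\base(K)\le\base(G^*)\le\opt(G,e_0)$, and
  Lemma~\ref{lem:upper} for $\omega=\flex(K)$ implies $\flex(K)\le2\base(K)+d$.
\end{proof}

\subsection{Cutvertices}

We draw the blocks separately, following~\cite{brw,blr}.  Two difficulties arise.  A
cutvertex may be free within a block, and the angles at a cutvertex must leave room for the
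other blocks.  The term $-8$ in Theorem~\ref{thm:biconnected} pays for both.

\begin{theorem}
  \label{thm:main}
  Let $G$ be a 4-planar graph with $n$ vertices, some of which may be flat, and let $d$ be
  the number of free vertices of its 2-core.  An orthogonal drawing of $G$ with at most
  $4\opt(G)+2d$ bends can be computed in $O(n\cdot T_{\flow}(n))$ time.
\end{theorem}
\begin{proof}
  Passing to the 2-core does not increase the optimum.  The deleted vertices can be put back
  in reverse order without bends, continuing straight at flat vertices.  Connected components
  can be drawn separately.  So we assume that $G$ is connected and has minimum degree at
  least~2.  Let $q\ge1$ be its number of nontrivial blocks.  In the following, $B$ ranges over
  these blocks.

  Let $d(B)$ be the number of vertices that are free in the graph $B$.  Each of them is free
  in $G$ or is a cutvertex.  Every leaf of the BC-tree is a nontrivial block.  In a tree, the
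  degrees of any $q$ nodes that include all leaves add up to at most $2(q-1)$.  Hence
  \begin{equation}
    \label{eq:free}
    \sum_B d(B)\le d+2(q-1).
  \end{equation}

  Apply Theorem~\ref{thm:biconnected} to every nontrivial block and each of its edges.  Suppose
  that the BC-tree is rooted at a nontrivial block $B_0$.  For $B\neq B_0$, let $v_B$ be the
  parent cutvertex of $B$.  For $B_0$, we select the computed representation with the fewest
  bends.  For $B\neq B_0$, we select the best of the representations computed for the edges at
  $v_B$.  We choose the root for which the selected representations have the fewest bends in
  total.

  To bound this total, consider an optimal drawing of $G$.  Some nontrivial block has an edge
  on the outer face; take it as the root.  Every other nontrivial block $B$ has this edge in its
  outer face, and so $v_B$ and an edge of $B$ at $v_B$ lie on the outer face of $B$.  Each block
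  of the optimal drawing thus has at least $\opt(B,e)$ bends for an edge $e$ that is considered
  in our selection.  By Theorem~\ref{thm:biconnected} and~\eqref{eq:free}, the total for this
  root, and hence for the chosen root, is at most
  \begin{equation}
    \label{eq:total}
    4\opt(G)+2d+4(q-1)-8q .
  \end{equation}

  It remains to combine the blocks.  Let an edge at a vertex $v$ separate two faces.  We can
  move $90^\circ$ at $v$ from one of these faces to the other, provided that both angles stay
  positive, and restore the rotation sums with one bend on that edge.  For each $B\ne B_0$, we
  use such moves to make all inner angles of $B$ at $v_B$ equal to $90^\circ$.  This takes at
  most two moves if $v_B$ has degree~2 in $B$, and at most one if it has degree~3.  If the
  parent block of $v_B$ is nontrivial as well, then $v_B$ has degree~2 in both blocks.  In this
  case, we use at most one further move to give $v_B$ a $270^\circ$ angle in the parent block.
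  Altogether, we add at most $3(q-1)$ bends.

  At every cutvertex, the edges of each child block now occupy consecutive directions.  A
  nontrivial child finds enough consecutive unused directions at its parent block.  A bridge
  needs only one unused direction, and at a flat vertex we take the straight one.  So we can
  attach the blocks top-down, inserting a nontrivial child before any bridges at the same
  vertex.  Each insertion merges the outer face of the child with one face of the part built so
  far.  It preserves the rotation sum of that face: the outer face of the child contributes
  $-4$, and the two new angles at the cutvertex have total rotation 4 more than the two angles
  they replace.  We obtain a representation of $G$.  By~\eqref{eq:total}, it has at most
  \[
    4\opt(G)+2d+7(q-1)-8q\le4\opt(G)+2d
  \]
  bends.

  Theorem~\ref{thm:biconnected} is applied $O(n)$ times, and comparing all roots takes $O(n^2)$
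  time.
\end{proof}

Without flat vertices, a free vertex of the 2-core either has degree~2 in $G$ or carries its own
pendant tree, which contains a leaf of $G$.  So $d$ is at most the number of vertices of degree at
most~2, which gives the bound stated in the introduction.

\begin{corollary}
  \label{cor:min-degree}
  For 4-planar graphs of minimum degree~3, {\sc MinBends} can be approximated within a factor of~4
  in $O(n\cdot T_{\flow}(n))$ time.
\end{corollary}

One can run Tamassia's algorithm on the embedding that our algorithm finds, which never increases
the number of bends.

\subsection{The Number of Segments}

A \emph{segment} of a drawing is a maximal line segment contained in it.  It may pass through
vertices.  The number of segments is a standard measure of visual complexity~\cite{desw}.  For this
measure, the restriction on the degrees disappears.

\begin{corollary}
  \label{cor:segments}
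  Minimizing the number of segments over all planar orthogonal drawings of a 4-planar graph is
  NP-hard.  It can be approximated within a factor of~4 in $O(n\cdot T_{\flow}(n))$ time.
\end{corollary}
\begin{proof}
  We ignore isolated vertices.  Let $G$ have $2p$ vertices of odd degree.  A \emph{corner} is a bend
  or a degree-2 vertex with a $90^\circ$ angle.  Two segments end at each corner, one ends at each
  vertex of odd degree, and none ends anywhere else.  So a drawing with $c$ corners has $c+p$
  segments.  For graphs of minimum degree~3, all corners are bends, and NP-hardness follows from
  Theorem~\ref{thm:hardness}.

  For the algorithm, mark all degree-2 vertices as flat.  A corner at a degree-2 vertex can be
  exchanged for a bend on an incident edge.  So the optimum $c^*$ of the resulting instance of
  {\sc MinBends} is the minimum number of corners.  A free vertex of the 2-core has degree 3 or~4 in
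  $G$.  Together with its pendant trees, it accounts for at least two vertices of odd degree: itself
  and a leaf, or two leaves.  Hence $d\le p$.  The drawing from Theorem~\ref{thm:main} thus has at
  most $4c^*+2d+p\le4(c^*+p)$ segments.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The number of bends can be approximated over all planar embeddings up to a constant factor and an
additive term that is linear in the number of vertices of degree at most~2.  By
Theorem~\ref{thm:hardness} and Proposition~\ref{prop:additive}, neither kind of error can be removed
unless $\mathrm{P}=\mathrm{NP}$.

We do not know whether the factor~4 is the best possible.  In particular, we leave open whether
{\sc MinBends} has a polynomial-time approximation scheme on graphs of minimum degree~3.  Our lower
bound is unlikely to suffice for this.  It treats a subgraph that is cheap only when wound strongly
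to the left or to the right as if it were also cheap when straight.  A scheme would have to
coordinate the orientations of many such subgraphs within one rigid skeleton.  It would also be
interesting to avoid trying every edge on the outer face, which would make the running time almost
linear.

\end{document}
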